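\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ad}{a^\dagger}
\newcommand{\Pn}[1]{\mathrm P_{#1}}
\newcommand{\nr}{\mathsf{nr}}
\newcommand{\sr}{\mathsf{sr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Ergodicity of Nelson Semigroups via a Minimum Principle]{Ergodicity of Renormalized Nelson Semigroups\\ via a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
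\subjclass[2020]{Primary 81Q10; Secondary 47D08, 47B65.}

\begin{document}

\begin{abstract}
\noindent
The renormalized Nelson Hamiltonians at fixed total momentum generate semigroups that improve positivity in the Fock representation. This is due to Miyao for the non-relativistic model and to Hinrichs and Hiroshima for the two-dimensional semi-relativistic one. We give one short proof for both, which uses nothing about the renormalized operator beyond its definition as a limit. The semigroup still preserves positivity after a bounded piece of the interaction is removed, and a minimum principle then forces strict positivity. The proof also covers the Bogoliubov--Fr\"ohlich Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

Fix a self-dual cone in a Hilbert space. A bounded operator $T$ \emph{preserves positivity} if it leaves the cone invariant, and it \emph{improves positivity} if $\ip{\phi}{T\psi}>0$ for all non-zero $\phi,\psi$ in the cone. For a positivity preserving selfadjoint semigroup $\e^{-tH}$, the second property is equivalent to ergodicity \cite{Sim73}. It guarantees that a ground state of $H$, if there is one, is unique up to a factor \cite{Far72}.

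Preservation of positivity passes to strong limits, while improvement can be lost. This is an obstacle for Hamiltonians that are defined by removing an ultraviolet cutoff. We consider two such models of a particle coupled linearly to a scalar Bose field: the non-relativistic Nelson model in three dimensions \cite{Nel64,Can71} and its semi-relativistic version in two dimensions \cite{Slo74,Sch19,HM23}. At fixed total momentum both act on Fock space. The relevant cone, named after Fr\"ohlich, consists of the vectors whose momentum space wave functions are all non-negative.

For the regularized models, ergodicity with respect to this cone goes back to Fr\"ohlich \cite{Fro73,Fro74} and M\o ller \cite{Mol05}. If no energy has to be subtracted, as for the Fr\"ohlich polaron, then the semigroups increase with the cutoff, and Miyao used this to pass to the limit \cite{Miy10,Miy13}. In the Nelson model the divergent self-energy spoils that comparison. Fr\"ohlich's conjecture that the renormalized semigroup is nevertheless ergodic was settled by Miyao \cite{Miy19,Miy21}, and a second proof was found by Lampart \cite{Lam21}. Hinrichs and Hiroshima \cite{HH24} gave a third proof, by functional integration, and were the first to treat the semi-relativistic model.

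Here we reprove the theorem of \cite{HH24} by an elementary argument. Let $H$ be the renormalized Hamiltonian. Let $-B$ be the part of the interaction that connects the $n$- and $(n+1)$-boson sectors through a boson of momentum $|k|<\kappa$. Since $B$ is bounded, adding it commutes with the removal of the cutoff. Hence $H+B$ generates a positivity preserving semigroup, just as $H$ does. Differentiating each of these two semigroups once shows that, for $\psi\ge0$, the vector $u=\e^{-tH}\psi$ is strictly positive wherever $Bu$ is. Positivity therefore spreads from any sector down to the vacuum, and from there up to all sectors.

The argument needs no ultraviolet estimate, and the value of the self-energy plays no role. It thus applies to other renormalized models as well. We illustrate this with the Bogoliubov--Fr\"ohlich Hamiltonian, which was proposed as a further case in \cite{Lam21,HH24}.

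\section{Main Result on the Nelson Model}\label{sec:result}

We fix the notation in Sections~\ref{subsec:Fock}--\ref{subsec:cone} and state the theorem in Section~\ref{subsec:main}. The models and their parameter ranges are those of \cite{HH24}.

\subsection{Fock Space Operators}\label{subsec:Fock}

For $d\in\N$, let $\F=\bigoplus_{n\ge0}\F^{(n)}$, where $\F^{(0)}=\mathbb C$ and $\F^{(n)}$ is the space of symmetric functions in $L^2((\R^d)^n)$. We regard $\F^{(n)}$ as a subspace of $\F$, with orthogonal projection $\Pn n$, and write $\psi_n=\Pn n\psi$. For $f\in L^2(\R^d)$, the annihilation and creation operators act on their maximal domains by $(\ad(f)\psi)_0=0$ and
\begin{equation}\label{eq:a}
\begin{aligned}
(a(f)\psi)_n(k_1,\dots,k_n)&=\sqrt{n+1}\int_{\R^d}\overline{f(k)}\,\psi_{n+1}(k,k_1,\dots,k_n)\,\dd k,\\
(\ad(f)\psi)_{n+1}(k_1,\dots,k_{n+1})&=\frac1{\sqrt{n+1}}\sum_{i=1}^{n+1}f(k_i)\,\psi_n(k_1,\dots,\widehat{k_i},\dots,k_{n+1}),
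\end{aligned}
\end{equation}
where the hat marks an omitted variable. The operators $\ad(f)\Pn n$ and $a(f)\Pn{n+1}$ are bounded and adjoint to each other. The field operator $\varphi(f)$ is the closure of $a(f)+\ad(f)$.

Let $\omega:\R^d\to[0,\infty)$ be measurable with $\omega>0$ almost everywhere. The operator $\dG(\omega)$ multiplies $\psi_n$ by $\sum_{i=1}^n\omega(k_i)$. If $f,\omega^{-1/2}f\in L^2(\R^d)$, then $a(f)$ and $\ad(f)$ are defined on $\D(\dG(\omega)^{1/2})$, and on this domain
\begin{equation}\label{eq:rel}
\|\varphi(f)\psi\|\le2\|(1+\omega^{-1/2})f\|\,\|(\dG(\omega)+1)^{1/2}\psi\|.
\end{equation}
For these standard facts, see \cite{Ara18} or \cite[Section~2.1]{DH22}.

\subsection{Nelson Hamiltonians}\label{subsec:model}

Let $\Psi:\R^d\to[0,\infty)$ be measurable and let $P\in\R^d$. The free Hamiltonian $K(P)$ is the selfadjoint operator that multiplies $\psi_n$ by
\[
\Psi\Big(P-\sum_{i=1}^nk_i\Big)+\sum_{i=1}^n\omega(k_i).
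\]
Let $v:\R^d\to\R$ satisfy $v,\omega^{-1/2}v\in L^2_{\mathrm{loc}}(\R^d)$ and put $v_\Lambda=\mathbf 1_{\{|k|<\Lambda\}}v$ for $0\le\Lambda<\infty$. By \eqref{eq:rel}, $\varphi(v_\Lambda)$ is infinitesimally $K(P)$-bounded. The Kato--Rellich theorem shows that
\begin{equation}\label{eq:H}
H_\Lambda(P)=K(P)+\varphi(v_\Lambda)
\end{equation}
is selfadjoint on $\D(K(P))$ and bounded from below.

In the Nelson models, $\omega(k)=\sqrt{|k|^2+m^2}$ and $v=\lambda\omega^{-1/2}$ with $\lambda\in\R$. The remaining data are as follows.
\begin{itemize}
\item[(1)] \emph{Non-relativistic model} ($\#=\nr$): $d=3$, $m\ge0$ and $\Psi(p)=\frac12|p|^2$.
\item[(2)] \emph{Semi-relativistic model} ($\#=\sr$): $d=2$, $m>0$ and $\Psi(p)=\sqrt{|p|^2+M^2}-M$ with $M\ge0$.
\end{itemize}
The integrability condition on $v$ is obvious for $m>0$. For $m=0$ it holds because $|k|^{-1}$ and $|k|^{-2}$ are locally integrable on $\R^3$. We write $H_{\#,\Lambda}(P)$ for \eqref{eq:H} in these two cases and set $E_\Lambda=-\|(\Psi+\omega)^{-1/2}v_\Lambda\|^2$.

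For every $P\in\R^d$ there is a selfadjoint operator $H_\#(P)$ on $\F$, bounded from below, such that
\begin{equation}\label{eq:ren}
\lim_{\Lambda\to\infty}\big\|\e^{-t(H_{\#,\Lambda}(P)-E_\Lambda)}-\e^{-tH_\#(P)}\big\|=0,\qquad t>0.
\end{equation}
See \cite{Can71,MM18,DH22} for $\#=\nr$ and \cite[Sections~6 and~7]{HM23} for $\#=\sr$. As in \cite{HH24}, this limit is the definition of the renormalized Hamiltonian. We use no other property of $H_\#(P)$.

\subsection{The Fr\"ohlich Cone}\label{subsec:cone}

For $\psi\in\F$, we write $\psi\ge0$ if $\psi_n\ge0$ almost everywhere for every $n\in\N_0$. These vectors form a closed convex cone. A bounded operator $T$ is \emph{positivity preserving} if $T\psi\ge0$ whenever $\psi\ge0$. It is \emph{positivity improving} if $(T\psi)_n>0$ almost everywhere for all $n\in\N_0$ and all non-zero $\psi\ge0$. This agrees with the definition in the introduction, since for $0\le f\in\F^{(n)}$
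\begin{equation}\label{eq:strict}
f>0\ \text{a.e.}\iff\ip\eta f>0\ \text{ for all non-zero $\eta\in\F^{(n)}$ with $\eta\ge0$.}
\end{equation}
For the implication from right to left, test with a Gaussian times the indicator function of $\{f=0\}$.

Sums, products and strong limits of positivity preserving operators are positivity preserving. If $f\ge0$, then \eqref{eq:a} shows that $a(f)$ and $\ad(f)$ map non-negative vectors in their domains to non-negative vectors.

\subsection{Ergodicity of the Renormalized Semigroups}\label{subsec:main}

The following is \cite[Theorem~1]{HH24}. Its proof is completed in Section~\ref{subsec:ren}.

\begin{thm}\label{thm:main}
Let $\#\in\{\nr,\sr\}$ and $\lambda<0$. Then $\e^{-tH_\#(P)}$ is positivity improving for all $P\in\R^d$ and all $t>0$.
\end{thm}

\begin{rem}
Each of the earlier proofs needs structural information on the renormalized operator. Miyao \cite{Miy19} factorizes $\F$ into low and high boson momenta, decomposes $H_\nr(P)$ accordingly as a form sum, and removes the cross term by extending an argument of Faris. An abstract framework, which includes $m=0$, is developed in \cite{Miy21}. Lampart \cite{Lam21} describes $H_\nr(P)$ and its domain by interior boundary conditions, and modifies this description until an expansion of the resolvent has only positive terms. Hinrichs and Hiroshima \cite{HH24} combine Feynman--Kac formulas for the renormalized semigroups with exponential moment bounds, an evolution equation and a Trotter-type product formula. None of these tools enters below.
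\end{rem}

\section{Positivity of Limit Semigroups}\label{sec:proof}

The proof consists of three statements.
\begin{itemize}
\item[(1)] Lemma~\ref{lem:cutoff} gives preservation of positivity at finite cutoff.
\item[(2)] Lemma~\ref{lem:min} derives a strict inequality from preservation of positivity by two semigroups.
\item[(3)] Theorem~\ref{thm:general} combines the two lemmas for limits of the operators \eqref{eq:H}, and contains Theorem~\ref{thm:main}.
\end{itemize}
Throughout, $d,\Psi,\omega,v$ and $P$ are general data as in \eqref{eq:H}. We abbreviate $K=K(P)$ and $H_\Lambda=H_\Lambda(P)$.

\subsection{The Case of Finite Cutoff}

The first lemma is a standard perturbation argument, cf.\ \cite{Far72,Lam21}.

\begin{lem}\label{lem:cutoff}
Let $V$ be symmetric on $\D(K)$ and infinitesimally $K$-bounded. Assume that $V\psi\ge0$ whenever $0\le\psi\in\D(K)$. Then $\e^{-t(K-V)}$ is positivity preserving for all $t>0$.
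\end{lem}

\begin{proof}
The operator $K-V$ is selfadjoint and bounded from below by the Kato--Rellich theorem. For all large $\mu$ we have $\|V(K+\mu)^{-1}\|<1$, and so
\[
(K-V+\mu)^{-1}=(K+\mu)^{-1}\sum_{j=0}^\infty\big(V(K+\mu)^{-1}\big)^j .
\]
Every term preserves positivity, because $(K+\mu)^{-1}$ multiplies by a positive function. The claim follows since $\e^{-t(K-V)}$ is the strong limit of $(1+\frac tN(K-V))^{-N}$ as $N\to\infty$.
\end{proof}

\subsection{A Minimum Principle}

\begin{lem}\label{lem:min}
Let $H$ and $B$ be selfadjoint operators on $\F$, with $H$ bounded from below and $B$ bounded. Assume that $\e^{-sH}$ and $\e^{-s(H+B)}$ are positivity preserving for all $s>0$. Let $\phi,\psi\ge0$, $t>0$ and $u=\e^{-tH}\psi$. Then
\[
\ip\phi{Bu}>0\quad\Longrightarrow\quad\ip\phi u>0.
\]
\end{lem}

\begin{proof}
We have $\ip\phi u\ge0$ and, by the spectral theorem, $u\in\D(H)=\D(H+B)$. Suppose that $\ip\phi u=0$. The function $s\mapsto\ip\phi{\e^{-sH}\psi}$ is non-negative and differentiable on $(0,\infty)$ and vanishes at $s=t$. Its derivative at this minimum is zero, that is, $\ip\phi{Hu}=0$. Therefore
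\[
0\le\lim_{s\downarrow0}\frac{\ip\phi{\e^{-s(H+B)}u}}{s}=-\ip\phi{(H+B)u}=-\ip\phi{Bu}.\qedhere
\]
\end{proof}

\begin{rem}
The inequality in the last display is the classical positive minimum principle for generators of positive semigroups \cite{ACK82}, \cite[Chapter~C-II]{Nag86}. The lemma itself is a fixed-time variant of a known fact on Banach lattices: if the generator of a positive semigroup is perturbed by a bounded positive operator, then every closed ideal invariant under the new semigroup is invariant under the perturbation \cite[C-III, Proposition~3.3]{Nag86}. Our contribution is the observation, in Step~1 below, that a renormalized Hamiltonian inherits this structure from its approximants.
\end{rem}

\subsection{The Renormalized Case}\label{subsec:ren}

\begin{thm}\label{thm:general}
Let $v<0$ almost everywhere. Assume that there are real numbers $E_\Lambda$ and a selfadjoint operator $H$ on $\F$, bounded from below, such that along some sequence of cutoffs $\Lambda\to\infty$
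\begin{equation}\label{eq:conv}
\e^{-t(H_\Lambda-E_\Lambda)}\longrightarrow\e^{-tH}\quad\text{strongly for every $t>0$.}
\end{equation}
Then $\e^{-tH}$ is positivity improving for every $t>0$.
\end{thm}

\begin{proof}
Let $\Lambda$ run through the given sequence. For $n\in\N_0$ and $\kappa\ge0$, define the bounded selfadjoint operator
\[
B_{n,\kappa}=\ad(|v_\kappa|)\Pn n+a(|v_\kappa|)\Pn{n+1}.
\]

\smallskip\noindent\emph{Step 1.} We show that $\e^{-t(H+B)}$ is positivity preserving for $B=B_{n,\kappa}$ and all $t>0$. This includes $\e^{-tH}$, since $B_{n,0}=0$.

Put $A_\Lambda=H_\Lambda-E_\Lambda$. As $v_\Lambda=-|v_\Lambda|$, we have $A_\Lambda+B=K-V-E_\Lambda$, where on $\D(K)$
\[
V=\varphi(|v_\Lambda|)-B=\varphi(|v_\Lambda|-|v_\kappa|)+\ad(|v_\kappa|)(1-\Pn n)+a(|v_\kappa|)(1-\Pn{n+1}).
\]
For $\Lambda\ge\kappa$, each of the three terms on the right maps non-negative vectors to non-negative vectors. By \eqref{eq:rel} and Lemma~\ref{lem:cutoff}, $\e^{-t(A_\Lambda+B)}=\e^{tE_\Lambda}\e^{-t(K-V)}$ is then positivity preserving.

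It remains to see that $\e^{-t(A_\Lambda+B)}\to\e^{-t(H+B)}$ strongly. By \eqref{eq:conv} and the uniform boundedness principle, $\sup_\Lambda\|\e^{-A_\Lambda}\|\le\e^C$ for some $C\in\R$. Hence $\|\e^{-sA_\Lambda}\|\le\e^{Cs}$ for all $s\ge0$, by the spectral theorem. Consider the Dyson series for a bounded perturbation \cite[Theorem~III.1.10]{EN00},
\[
\e^{-t(A_\Lambda+B)}=\e^{-tA_\Lambda}+\sum_{j=1}^\infty(-1)^j\int_{0\le s_1\le\dots\le s_j\le t}\e^{-(t-s_j)A_\Lambda}B\cdots\e^{-(s_2-s_1)A_\Lambda}B\,\e^{-s_1A_\Lambda}\,\dd s_1\cdots\dd s_j,
\]
with strong integrals. The $j$-th integrand has norm at most $\e^{Ct}\|B\|^j$ and is integrated over a set of volume $t^j/j!$. By \eqref{eq:conv}, it converges strongly to the same expression with $H$ in place of $A_\Lambda$. By dominated convergence, the series tends strongly to the Dyson series of $\e^{-t(H+B)}$.

\smallskip\noindent\emph{Step 2.} Fix $t>0$ and a non-zero $\psi\ge0$, and put $u=\e^{-tH}\psi$. We show that $u_n>0$ almost everywhere for all $n$.

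Step~1 gives $u\ge0$ and allows us to apply Lemma~\ref{lem:min} with every $B_{n,\kappa}$. For non-negative $\xi\in\F^{(n)}$ and $\eta\in\F^{(n+1)}$, formula \eqref{eq:a} yields
\begin{equation}\label{eq:link}
\ip\eta{B_{n,\kappa}\xi}=\ip\xi{B_{n,\kappa}\eta}=\sqrt{n+1}\int_{(\R^d)^n}\int_{|k|<\kappa}|v(k)|\,\xi(q)\,\eta(k,q)\,\dd k\,\dd q,
\end{equation}
where the $q$-integral is absent for $n=0$. If $\xi>0$ almost everywhere and $\eta\ne0$, then \eqref{eq:link} is strictly positive for large $\kappa$. This has two consequences.
\begin{itemize}
\item[(a)] \emph{If $u_{n+1}\ne0$, then $u_n\ne0$.} Take any $\xi\in\F^{(n)}$ with $\xi>0$ almost everywhere. For large $\kappa$ we have $\ip\xi{B_{n,\kappa}u}=\ip\xi{B_{n,\kappa}u_{n+1}}>0$. Lemma~\ref{lem:min} gives $\ip\xi{u_n}>0$.
\item[(b)] \emph{If $u_n>0$ almost everywhere, then $u_{n+1}>0$ almost everywhere.} Take any non-zero $\eta\in\F^{(n+1)}$ with $\eta\ge0$. For large $\kappa$ we have $\ip\eta{B_{n,\kappa}u}=\ip\eta{B_{n,\kappa}u_n}>0$. Lemma~\ref{lem:min} gives $\ip\eta{u_{n+1}}>0$, and \eqref{eq:strict} applies.
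\end{itemize}
Since $\e^{-tH}$ is injective, some $u_n$ is non-zero. By (a), the number $u_0$ is non-zero and thus strictly positive. The claim now follows from (b) by induction.
\end{proof}

\begin{rem}
Connecting all sectors through the vacuum, as in (a) and (b), is the usual way to prove ergodicity for the Fr\"ohlich cone. Compare \cite{Fro73}, \cite[Section~3.3]{Miy19} and \cite[Section~3.2]{Lam21}. The monotonicity $|v_\Lambda|\ge|v_\kappa|$ used in Step~1 also underlies \cite{Miy10,Miy13}. Applied directly to the semigroups, it bounds $\e^{-t(H_\Lambda-E_\Lambda)}\psi$ from below by $\e^{tE_\Lambda}\e^{-tH_\kappa}\psi$, which tends to zero if $E_\Lambda\to-\infty$. We avoid this loss because the same $E_\Lambda$ renormalizes both $H_\Lambda$ and $H_\Lambda+B_{n,\kappa}$.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For $\lambda<0$ we have $v=\lambda\omega^{-1/2}<0$ almost everywhere. The definition \eqref{eq:ren} gives \eqref{eq:conv} with $H=H_\#(P)$, so Theorem~\ref{thm:general} applies.
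\end{proof}

\subsection{The Bogoliubov--Fr\"ohlich Hamiltonian}

As a further application, take $d=3$ and
\[
\Psi(p)=\tfrac12|p|^2,\qquad\omega(k)=\sqrt{c^2|k|^2+b^2|k|^4},\qquad v(k)=\lambda|k|\,\omega(k)^{-1/2},
\]
with $b,c>0$. This model was renormalized in \cite{Lam20}. We use the following results from \cite[Theorem~2.1, Lemma~3.2 and Theorem~3.1]{HL24}. There are real numbers $E_\Lambda$ such that, for every $P\in\R^3$, the operators $H_\Lambda(P)-E_\Lambda$ converge in the norm resolvent sense to a selfadjoint operator $H_{\mathsf{BF}}(P)$ that is bounded from below. The infima of their spectra converge to $\inf\sigma(H_{\mathsf{BF}}(P))$, and this number is an eigenvalue if $|P|<c$. These results are stated for $\lambda\ge0$, but conjugation with the unitary $\sum_n(-1)^n\Pn n$ reverses the sign of $\lambda$.

\begin{cor}
If $\lambda<0$, then $\e^{-tH_{\mathsf{BF}}(P)}$ is positivity improving for all $P\in\R^3$ and $t>0$. For $|P|<c$, the ground state eigenvalue of $H_{\mathsf{BF}}(P)$ is simple.
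\end{cor}

\begin{proof}
The operators $H_\Lambda(P)-E_\Lambda$, $\Lambda\in\N$, have a common lower bound, because the infima of their spectra converge. Resolvent convergence therefore implies \eqref{eq:conv}, by \cite[Theorem~VIII.20]{RS80}, and Theorem~\ref{thm:general} gives the first claim. The second follows from the Perron--Frobenius--Faris theorem \cite{Far72}: if the norm of a positivity improving, non-negative selfadjoint operator is an eigenvalue, then this eigenvalue is simple.
\end{proof}

\end{document}
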